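\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\dd}{\,\der}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}

\title[Reconstruction without travel times]{Reconstruction without travel times in Finsler geometry and anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

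\begin{abstract}
In Dix's inverse problem a medium is reconstructed from the wave fronts of point sources and their travel times. We show that in dimension three and higher one needs neither the times nor separate sources. Barring a non-generic kind of perfect focusing, a complete, reversible and fiberwise analytic Finsler manifold is determined up to covering by the set of wave front curvatures occurring in a small open set. A compact one with strictly convex boundary is determined in the same sense by a single weighted ray transform of an unknown rough function, observed on a small part of the boundary. Conjugate points and trapping are allowed. As a consequence, the equal-time correlations of ambient noise of unknown rough strength on a small array determine all 21 density-normalized moduli throughout a generic elastic body whose fastest wave is separated.
\end{abstract}

\maketitle

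\section{Introduction}

Can a manifold be recovered from a small open set by an observer who knows no travel times and cannot tell one source from another?
We show that it can, provided that the dimension is at least three.

The question comes from seismology.
The fastest waves in an anisotropic elastic body travel along the geodesics of a Finsler metric, and the fronts sent out by point sources are spheres of that metric.
De Hoop, Ilmavirta and Lassas~\cite{dHIL} asked whether the pieces of these spheres seen in a small set, together with their radii, determine the manifold and ultimately the stiffness tensor field.
The radii are available only if one knows when each source went off.
The fronts themselves are available only if the sources can be separated.
Ambient noise meets neither requirement.

We solve the global problem and remove both requirements.
Theorem~\ref{thm:main} uses only the unordered set of curvatures of the fronts.
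Theorem~\ref{thm:picture} uses a single function, the total intensity arriving from an unknown diffuse source.
Theorem~\ref{thm:elastic} starts from the elastic wave equation and recovers the density-normalized stiffness tensor in Cartesian coordinates.

\subsection{Earlier results}

Dix's problem~\cite{Dix} was solved for Riemannian manifolds in~\cite{dHHILU}: spheres with known radii determine the universal cover.
For Finsler manifolds the same data was shown in~\cite{dHIL} to determine the curvature operator and the fundamental tensor along geodesics through the measurement set.
The determination of the Finsler function and the global question were left open there.
Global results on Finsler manifolds, such as~\cite{dHILS,dHIKS}, use travel times from interior points to the whole boundary.
Travel times between boundary points do not suffice~\cite{Ivanov}.

Unknown origin times have been treated in Riemannian geometry through distance differences~\cite{LS} and exit directions~\cite{LSZ}, and in Lorentzian geometry through light observation sets~\cite{KLU}.
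See also~\cite{ISTU} for unlabelled waves from point sources.
In all these works the signals are given source by source.
The closest to ours is~\cite{LSZ}, where the exit directions of each source on the whole boundary determine a generic non-trapping manifold.

Correlations of waves driven by white noise determine a Riemannian metric~\cite{HLOS}.
That result uses all time lags and the boundary control method, which is not available for general anisotropic elasticity.
Equal-time correlations on an array have been used since Aki~\cite{Aki} to find the wave speed at the array.
Their high-frequency limit is an integral of the noise strength along rays.
This is known~\cite{CdV}, and lemma~\ref{lma:noise} is a version of it.

Our tools have several sources.
Jacobi curves are studied in~\cite{AZ,AD}.
The first step of lemma~\ref{lma:clock} is the argument behind B\"acklund's theorem that contact transformations with several dependent variables are point transformations.
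Its second step is a form of the theorem of Maxwell and Carath\'eodory that a perfect optical instrument preserves optical length~\cite{Car}.
The recovery of a stiffness tensor from its slowness surface by algebraic geometry was initiated in~\cite{dHILVA}, and the possible gauge freedoms were examined in~\cite{IS}.
Our lemma~\ref{lma:algebra} relies on the theory of symmetric determinantal surfaces~\cite{Cat,Bea}.

\subsection{The geometric setting}

\subsubsection{Finsler geometry}

All Finsler functions are smooth away from the zero section and strongly convex; see~\cite{Shen} for background.
We write $n=\dim M$ and $m=n-1$.
We call a connected Finsler manifold $(M,F)$ \emph{admissible} if
\begin{itemize}
\item $F$ is reversible and is real-analytic on each $T_xM\setminus0$,
\item $M$ is complete as a metric space, and
\item $\partial M$ is empty or strictly convex.
\end{itemize}
No analyticity in~$x$ is assumed.
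The first condition holds for every Riemannian metric and for the elastic metrics of section~\ref{sec:seis}.

\subsubsection{Jacobi curves}

The normal Jacobi fields along a unit speed geodesic~$\gamma$ form a space of dimension~$2m$ with the symplectic form
\begin{equation}
\label{eq:omega}
\omega(J,K)=g_{\dot\gamma}(D_tJ,K)-g_{\dot\gamma}(J,D_tK),
\end{equation}
where~$g_{\dot\gamma}$ is the fundamental tensor.
The fields vanishing at time~$t$ form a Lagrangian subspace~$V_\gamma(t)$.
The map $t\mapsto V_\gamma(t)$ is an immersed curve in the Lagrangian Grassmannian, called the \emph{Jacobi curve}.
It meets itself exactly when two points of~$\gamma$ are conjugate with the maximal multiplicity~$m$.

\begin{definition}
A maximal geodesic is \emph{degenerate} if two branches of its Jacobi curve have contact of infinite order as unparametrized curves.
The manifold has \emph{no perfect lens} if the unit vectors tangent to degenerate geodesics form a meagre set.
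\end{definition}

The round sphere is a perfect lens.
A manifold with no conjugate points of multiplicity $n-1$ has none.
For $n\geq3$ and compact~$M$, the absence of perfect lenses is generic in every conformal class; see proposition~\ref{prop:generic}.

\subsection{The inverse problem}

\subsubsection{Curvature data and pictures}

Suppose first that $\partial M=\emptyset$.
A \emph{front} of radius $r>0$ is a hypersurface~$\exp_y(O)$, where $y\in M$ and~$O$ is a small open subset of $\{u\in T_yM;F(u)=r\}$ disjoint from the conjugate locus.
It is cooriented by the direction of propagation.

\begin{definition}
The \emph{curvature data} in an open set $U\subset M$ is the set of all $2$-jets of cooriented fronts at points of~$U$.
\end{definition}

Thus for each point and direction one knows which shape operators occur.
One does not know the radii, their order, or which jets belong to the same front.

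Suppose next that~$M$ is compact and $\Gamma\subset\partial M$ is nonempty, open and connected.
Let $G\subset T^*\Gamma$ be the open unit ball bundle of the norm dual to~$F|_{T\Gamma}$.
Each $z\in G$ is the restriction of exactly one unit covector of~$M$ whose geodesic~$\gamma_z$ points inward.
In seismology~$z$ is called the horizontal slowness.
The exit time $\ell(z)\in(0,\infty]$ of~$\gamma_z$ is continuous in~$z$, and it is smooth where finite.
It is finite almost everywhere because the geodesic flow preserves a finite volume.

\begin{definition}
Let $q\in L^\infty(M)$, and let $w(z,t)>0$ be smooth for $0\leq t\leq\ell(z)<\infty$.
The \emph{picture} of~$q$ on~$\Gamma$ with weight~$w$ is the function
\begin{equation}
P(z)=\int_0^{\ell(z)}w(z,t)\,q(\gamma_z(t))\dd t,
\end{equation}
extended by zero from $\{\ell<\infty\}$ to~$T^*\Gamma$.
We call~$q$ \emph{rough} if its wave front set contains every nonzero covector over the interior of~$M$.
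\end{definition}

The weight accounts for attenuation and radiation patterns.
For every finite~$k$ a generic function in~$C^k(M)$ is rough; see proposition~\ref{prop:generic}.

\subsubsection{Theorems}

A \emph{common cover} of~$M_1$ and~$M_2$ is a connected Finsler manifold~$N$ with locally isometric covering maps $\pi_i\colon N\to M_i$.
If one exists, then the universal covers are isometric.

\begin{theorem}
\label{thm:main}
Let $(M_i,F_i)$, $i=1,2$, be admissible manifolds of dimension $n\geq3$ without boundary and with no perfect lens.
Let $\psi\colon U_1\to U_2$ be an isometry of nonempty connected open subsets that takes the curvature data in~$U_1$ onto that in~$U_2$.
Then there are a common cover~$N$ and a continuous map $\iota\colon U_1\to N$ with $\pi_1\circ\iota=\id$ and $\pi_2\circ\iota=\psi$.
In particular, if both manifolds are simply connected, then~$\psi$ extends to an isometry $M_1\to M_2$.

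The assumption on perfect lenses can be dropped if the order of arrival is known, that is, if for each point and direction the radii of corresponding $2$-jets are related by some increasing homeomorphism of $(0,\infty)$.
\end{theorem}

The second part applies in particular to the sphere data of~\cite{dHIL}.

\begin{theorem}
\label{thm:picture}
Let $(M_i,F_i)$, $i=1,2$, be compact admissible manifolds of dimension $n\geq3$ with no perfect lens.
Let~$\Gamma$ be identified diffeomorphically with a nonempty connected open subset of each~$\partial M_i$.
Let~$P_i$ be the picture on~$\Gamma$ of a rough function~$q_i$ with a weight~$w_i$.

If $P_1-P_2$ agrees almost everywhere with a smooth function on~$T^*\Gamma$, then there are a common cover~$N$ and a continuous map $\iota\colon\Gamma\to N$ with $\pi_i\circ\iota=\id$.
In particular, if both manifolds are simply connected, then there is an isometry $M_1\to M_2$ fixing~$\Gamma$.
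\end{theorem}

Here the source, the weight, and even the metric on~$\Gamma$ are unknown.
The ray transform is not assumed to be injective, and we do not claim to recover the source.

\begin{remark}
Theorem~\ref{thm:main} fails for $n=2$, even with the order of arrival.
On a positively curved sphere every Jacobi curve winds monotonically around a projective line infinitely often.
Hence any two such metrics that agree in~$U$ have the same data.
In any dimension a manifold and its covers have the same data in small sets.
So do~$F$ and $F+\der\phi$ when~$\phi$ vanishes in~$U$, which is why we assume reversibility.
\end{remark}

\begin{remark}
The first part of theorem~\ref{thm:main} needs some assumption on lenses.
Consider the Zoll metrics $g_h=(1+h(\cos r))^2\der r^2+\sin^2r\,g_{S^{n-1}}$ on~$S^n$, where~$h$ is small, odd and supported in $(-\frac12,\frac12)$.
Over a small polar cap~$U$ the geodesic flow for time~$\pi$ is the antipodal map, and this map takes~$g_h$ to~$g_{-h}$.
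Therefore~$g_h$ and~$g_{-h}$ have the same curvature data in~$U$.
If $\int_0^{\pi/2}h(\cos r)\dd r\neq0$, then the identity of~$U$ does not extend to an isometry.
We do not know whether perfect lenses can also hide the isometry class of the universal cover.
\end{remark}

\subsection{Consequences in seismology}
\label{sec:seis}

Let $\Omega\subset\R^3$ be a bounded convex domain whose boundary is smooth and positively curved.
A \emph{medium} consists of a density $\rho>0$ and a positive definite stiffness tensor $c_{ijkl}=c_{jikl}=c_{klij}$, both smooth on~$\R^3$ and constant outside~$\Omega$.
Put $a=c/\rho$.
We assume that the largest eigenvalue $H(x,p)^2$ of the Christoffel matrix $C_a(p)_{ik}=\sum_{j,l}a_{ijkl}p_jp_l$ is simple for $p\neq0$.
The norm~$F$ dual to~$H$ is then a reversible and fiberwise analytic Finsler metric, the \textit{qP} metric~\cite{dHILS}.
Both $(\R^3,F)$ and $(\bar\Omega,F)$ are admissible.

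We model ambient noise by the damped system
\begin{equation}
\rho(\partial_t+\kappa)v=\operatorname{div}\sigma+\sqrt{\rho q}\,\dot W,
\qquad
(\partial_t+\kappa)\sigma=c\nabla v
\end{equation}
for the velocity~$v$ and the stress~$\sigma$.
Here $\kappa>0$ is a constant, $\dot W$ is white noise in space and time, and the noise strength $q\geq0$ is continuous on~$\bar\Omega$ and zero elsewhere.
Let $\A=-\rho^{-1}\operatorname{div}c\nabla$, a nonnegative self-adjoint operator on $L^2(\rho\dd x)$.
By Duhamel's formula and the It\^o isometry, the variance of $\int v\cdot f\rho\dd x$ in the stationary state is
\begin{equation}
\label{eq:K}
K(f)=\int_0^\infty e^{-2\kappa t}\int_\Omega q\,|\cos(t\sqrt{\A})f|^2\rho\dd x\dd t.
\end{equation}
We take~\eqref{eq:K} as the definition of the data.
It involves no time lags.

\begin{theorem}
\label{thm:elastic}
There is a proper algebraic subset~$\mathcal Z$ of the $21$-dimensional space of stiffness tensors with the following property.
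Consider two media that agree outside~$\Omega$ and whose \textit{qP} metrics have no perfect lens.
Let~$U$ be the part outside~$\bar\Omega$ of a small ball centered on~$\partial\Omega$.
Assume that either
\begin{enumerate}
\item[(a)] the two metrics have the same curvature data in~$U$, or
\item[(b)] $K_1(f)=K_2(f)$ for all $f\in C_c^\infty(U;\R^3)$, for some damping constants~$\kappa_i$ and some rough noise strengths~$q_i$.
\end{enumerate}
Then $(\bar\Omega,F_1)$ and $(\bar\Omega,F_2)$ are isometric.
If moreover $a_1(x)\notin\mathcal Z$ for a dense set of points $x\in\Omega$, then $a_1=a_2$ everywhere.
\end{theorem}

The three theorems are proved in sections~\ref{sec:main}, \ref{sec:picture} and~\ref{sec:elastic}.
Section~\ref{sec:generic} contains the genericity statements.

\section{Proof of the main theorem}
\label{sec:main}

From now on all manifolds are admissible and $n\geq3$.

\subsection{Geodesics issuing from a hypersurface}

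Let~$\Gamma$ be either an open subset of~$\partial M$ or a cooriented hypersurface in a manifold without boundary.
Define~$G$, $\gamma_z$ and~$\ell$ as above, with $\ell=\infty$ in the second case.
Put
\begin{equation}
Z=\{(z,t)\in G\times[0,\infty);t\leq\ell(z)\},
\qquad
e(z,t)=\gamma_z(t).
\end{equation}
The map $(z,t)\mapsto\dot\gamma_z(t)$ is a local diffeomorphism into the unit sphere bundle.
Hence~$e$ is a submersion, and $\V=\ker\der e$ is an integrable distribution of rank~$m$.

Let~$\theta$ be the canonical one-form of~$T^*\Gamma$.
The contact form of the geodesic flow is invariant, so its pullback to~$Z$ is $\theta+\der t$.
This form vanishes on~$\V$.
Sending $u\in T_zG$ to the field $t\mapsto\der e(u,-\theta(u))$ identifies~$T_zG$ with the normal Jacobi fields along~$\gamma_z$, and it identifies~$\der\theta$ with the form~$\omega$ of~\eqref{eq:omega}.
The Jacobi curve thus becomes a curve of subspaces $V(z,t)\subset T_zG$, and
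\begin{equation}
\label{eq:lift}
\V_{(z,t)}=\{(u,-\theta(u));u\in V(z,t)\}.
\end{equation}
The forms~$\theta$ and~$\omega$ do not depend on the metric.

\begin{lemma}
\label{lma:twist}
Fix $z\in G$.
\begin{enumerate}
\item If $u(t)\in V(z,t)$ is smooth in~$t$, then $\omega(\dot u,u)>0$ wherever $u\neq0$.
\item If $\Lambda\subset T_zG$ is Lagrangian, then the times~$t$ with $V(z,t)\cap\Lambda\neq0$ have no accumulation point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$J_t$ be the Jacobi field corresponding to~$u(t)$.
Differentiating $J_t(t)=0$ and using~\eqref{eq:omega} shows that $\omega(\dot u,u)$ is the squared norm of the covariant derivative of~$J_t$ at time~$t$.
This proves the first claim.

For the second, suppose such times $t_k\neq t$ converge to~$t$.
Choose isomorphisms $E(\tau)\colon V(z,t)\to V(z,\tau)$, smooth in~$\tau$, with $E(t)=\id$.
There are unit vectors~$u_k$ with $E(t_k)u_k\in\Lambda$, and we may assume that $u_k\to u\in\Lambda\cap V(z,t)$.
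Then
\begin{equation}
0=\omega(E(t_k)u_k,u)=(t_k-t)\bigl(\omega(\dot E(t)u,u)+o(1)\bigr),
\end{equation}
which contradicts the first claim.
\end{proof}

The velocity of a curve of Lagrangian subspaces is the quadratic form $u\mapsto\omega(\dot u,u)$.
By the lemma, two Jacobi curves in~$T_zG$ never pass through a point in opposite directions, even if they come from different metrics.

\subsection{Determination of travel times}

Consider two manifolds that share~$\Gamma$ and~$G$.
A single Jacobi curve can be reparametrized freely.
The key point is that a family of them cannot.

\begin{lemma}
\label{lma:clock}
Let~$\mathcal W$ be an open subset of the interior of~$Z_1$.
Let $\Psi(z,t)=(z,s(z,t))$ be a smooth map from~$\mathcal W$ to the interior of~$Z_2$ with $\partial_ts>0$.
If $V_1=V_2\circ\Psi$ on~$\mathcal W$, then $s-t$ is locally constant.
\end{lemma}

\begin{proof}
{\bfseries Step 1: Points go to points.}
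Let $D=\V_1\oplus\R\partial_t$.
It consists of all vectors whose projection to~$G$ lies in~$V_1$.
By assumption, the pullback $\V'=\Psi^*\V_2$ is an integrable distribution of rank~$m$ contained in~$D$.
We claim that $\V'=\V_1$.

The Lie bracket modulo~$D$ defines a skew bilinear map~$\beta$ on each fiber of~$D$.
By integrability it vanishes on $\V_1\times\V_1$ and on $\V'\times\V'$.
If~$Y$ is a section of~$\V_1$ with projection~$u$, then $[\partial_t,Y]$ has projection~$\dot u$.
Since~$V_1$ is Lagrangian, lemma~\ref{lma:twist} gives $\beta(\partial_t,Y)\neq0$ wherever $Y\neq0$.

Suppose that $\V'\neq\V_1$ at some point.
There~$\V'$ contains a vector $\partial_t+Y_0$ with $Y_0\in\V_1$.
The intersection $\V'\cap\V_1$ has dimension $m-1\geq1$, so it contains some $Y\neq0$.
Then $0=\beta(\partial_t+Y_0,Y)=\beta(\partial_t,Y)$, a contradiction.

{\bfseries Step 2: Lengths are preserved.}
Both $\theta+\der t$ and $\Psi^*(\theta+\der t)=\theta+\der s$ now vanish on~$\V_1$.
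Hence $s-t$ and $e_2\circ\Psi$ are locally constant on the fibers of~$e_1$.
Locally we may write
\begin{equation}
s-t=\phi\circ e_1,
\qquad
e_2\circ\Psi=\psi\circ e_1,
\end{equation}
with a smooth function~$\phi$ and a local diffeomorphism~$\psi$.
Differentiating in~$t$ gives
\begin{equation}
\label{eq:gauge}
F_2(\der\psi\,v)=F_1(v)+\der\phi(v)
\end{equation}
for an open set of unit vectors~$v$, and so for an open cone.
Both sides are analytic on each punctured tangent space.
Therefore~\eqref{eq:gauge} holds on every tangent space that meets the cone.
Its odd part in~$v$ reads $\der\phi=0$.
\end{proof}

Fix a smooth family of Riemannian metrics on the Lagrangian Grassmannians of the spaces~$T_zG$.
Let $\sigma_i(z,t)$ be the length of the curve $V_i(z,\cdot)$ on $[0,t]$, and let $L_i(z)\in(0,\infty]$ be its total length.
Denote its parametrization by arc length by $c_i(z,\cdot)$.

\begin{lemma}
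\label{lma:dense}
Suppose that for a dense set of points $z\in G$ the curves $c_1(z,\cdot)$ and $c_2(z,\cdot)$ agree on their common domain.
Then $V_1(z,t)=V_2(z,t)$ for all $z\in G$ and $0\leq t<\min(\ell_1(z),\ell_2(z))$.
\end{lemma}

\begin{proof}
The function~$L_2$ is lower semicontinuous, so the set
\begin{equation}
\mathcal W=\{(z,t);0<t<\ell_1(z),\ \sigma_1(z,t)<L_2(z)\}
\end{equation}
is open.
The equation $\sigma_2(z,s)=\sigma_1(z,t)$ defines a smooth function~$s$ on~$\mathcal W$ with $\partial_ts>0$.
We have $V_1(z,t)=V_2(z,s)$ on a dense subset of~$\mathcal W$, and hence on all of it.

For fixed~$z$ the slice of~$\mathcal W$ is an interval $(0,T)$.
By lemma~\ref{lma:clock} the difference $s-t$ is constant on it, and letting $t\to0$ shows that $s=t$.
If $T<\ell_1(z)$, then $s\to\ell_2(z)$ as $t\to T$, and so $T=\ell_2(z)$.
\end{proof}

\subsection{Determination of the order of arrival}

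The next lemma recovers a curve from its image.
Some care is needed because a noncompact curve may accumulate on itself.

\begin{lemma}
\label{lma:curves}
Let $c_i\colon I_i\to X$, $i=1,2$, be smooth unit speed curves in a Riemannian manifold that never pass through a point in opposite directions.
Assume that neither has the same infinite jet at two different times.
Assume also that $c_1(t)\in c_2(I_2)$ for all but countably many~$t$, and vice versa.
\begin{enumerate}
\item If $I_i=[0,L_i]$, then $L_1=L_2$ and $c_1=c_2$.
\item If $I_i=[0,L_i)$ with $L_i\leq\infty$ and $c_1=c_2$ near~$0$, then $c_1=c_2$ on $I_1\cap I_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation.
Suppose $c_1(t_k)$ lies on a short compact arc of~$c_2$ for a sequence $t_k\to t$ with $t_k\neq t$.
In coordinates that straighten the arc, the transversal components of~$c_1$ have a non-isolated zero at~$t$, so they vanish there to infinite order.
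Thus the jet of~$c_1$ at~$t$ is the jet of~$c_2$ at a point of that arc.

Let $O\subset(0,L_1)$ be the open set of times near which $c_1=c_2(\,\cdot+d)$ for some constant~$d$.
The shift~$d$ is unique, so it is constant on each component of~$O$.
Put $B=(0,L_1)\setminus O$.

Let~$t$ be an isolated point of~$B$, with shifts~$d_-$ and~$d_+$ on its left and right.
Then $t+d_+\in I_2$.
If also $t+d_-\in I_2$, then~$c_2$ has the same jet at these two times, whence $d_-=d_+$ and $t\in O$.
Therefore $t+d_-=L_2\notin I_2$.
This is impossible in case~(1).
In case~(2) it happens for at most one~$t$, since~$c_1$ cannot traverse the end of~$c_2$ twice.

Suppose~$B$ has any other points.
They form a relatively closed set without isolated points.
Cover~$c_2$ by countably many short compact arcs.
By Baire's theorem there are one such arc and an open interval~$J$ so that $B\cap J$ is nonempty, has no isolated points, and is mapped by~$c_1$ into the arc.
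Choose $t_1<t_0<t_2$ in $B\cap J$ close together.
At the left endpoint of each component of $O\cap(t_1,t_2)$, the observation shows that~$c_1$ has a jet of the arc.
The jet determines the shift of that component.
Hence $c_1([t_1,t_2])$ lies on a slightly longer embedded arc of~$c_2$.
This gives $t_0\in O$, a contradiction.

In case~(1) we conclude that $c_1=c_2(\,\cdot+d)$ on~$I_1$, with $d\geq0$ and $L_1+d\leq L_2$.
By symmetry $L_1=L_2$ and $d=0$.
In case~(2) the first component of~$O$ has shift zero, and it ends at~$L_1$ or at~$L_2$.
\end{proof}

\subsection{From geodesics to the manifold}

Let~$\mathcal N$ be the space of germs of isometries from open subsets of~$M_1$ onto open subsets of~$M_2$, with the sheaf topology.
Let~$\pi_1$ and~$\pi_2$ send a germ to its source and its target.
Isometries commute with exponential maps, so an isometry of a connected open set is determined by any of its germs.
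Thus~$\mathcal N$ is Hausdorff.
It carries a Finsler metric for which both~$\pi_i$ are local isometries.

\begin{lemma}
\label{lma:germs}
If $Z_1=Z_2$ and $V_1=V_2$, then there is a continuous map $\hat e\colon Z_1\to\mathcal N$ with $\pi_i\circ\hat e=e_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lift} the submersions~$e_1$ and~$e_2$ have the same kernel.
Near each point of~$Z_1$ we can therefore write $e_2=\psi\circ e_1$ with a unique germ of a diffeomorphism~$\psi$.
When $\Gamma\subset\partial M_i$, this includes $t=0$ and $t=\ell(z)$, where both geodesics cross the boundary transversally.
When~$\Gamma$ is an interior hypersurface, we will only use the lemma for metrics identified near~$\Gamma$, and at $t=0$ we take the germ of the identification.

The map~$\der\psi$ takes~$\partial_te_1$ to~$\partial_te_2$.
It thus preserves the length of an open set of vectors, and by fiberwise analyticity it preserves all lengths.
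Let $\hat e(z,t)$ be the germ of~$\psi$ at $e_1(z,t)$.
\end{proof}

\begin{lemma}
\label{lma:cover}
Let $\hat p\in\mathcal N$ and let~$N$ be its component.
If every geodesic of~$M_1$ starting at $p=\pi_1(\hat p)$ lifts to a path starting at~$\hat p$, then~$N$ is a common cover of~$M_1$ and~$M_2$.
\end{lemma}

\begin{proof}
We follow the proof of the Hopf--Rinow theorem.
Let~$R$ be the supremum of the radii of compact closed balls about~$\hat p$, and suppose $R<\infty$.
Every point at distance less than~$R$ is joined to~$\hat p$ by a shortest path.
This path is a geodesic because the boundary is strictly convex.

The geodesics of~$M_1$ starting at~$p$ and having length at most~$R$ form a compact family.
Their lifts exist and vary continuously, so the endpoints of the lifts form a compact set.
This set contains the open ball of radius~$R$.
Hence the closed ball is compact, and by local compactness so is a larger one.
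This contradiction shows that~$N$ is complete.
Completeness makes the local isometries~$\pi_i$ covering maps~\cite[Proposition~I.3.28]{BH}.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Identify~$U_1$ and~$U_2$ by~$\psi$ and call them~$U$.
Fix $p\in U$ and a small cooriented hypersurface $\Gamma\subset U$ through~$p$.

Let $z\in G$ lie over $x\in\Gamma$.
By reversibility, the fronts that arrive at~$x$ with velocity $-\dot\gamma_z(0)$ are those centered at the points~$\gamma_z(t)$, $t>0$, that are not conjugate to~$x$.
Follow the normal geodesics of such a front backwards.
By the Gauss lemma they are the geodesics through~$\gamma_z(t)$ close to~$\gamma_z$.
They define a submanifold of~$G$ whose tangent space at~$z$ is $V(z,t)$.
This tangent space depends only on the $2$-jet of the front and on~$F|_U$.
Conjugate times are discrete.
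It follows that $V_1(z,t)$ lies on the curve $V_2(z,\cdot)$ for all but countably many~$t$, and vice versa.
The two curves also agree for small~$t$.

The set of vectors tangent to degenerate geodesics is meagre and flow-invariant.
By the Kuratowski--Ulam theorem it meets the transversal~$G$ in a meagre set.
So for a dense set of points~$z$ neither geodesic is degenerate, and lemma~\ref{lma:curves} gives $c_1(z,\cdot)=c_2(z,\cdot)$ on the common domain.
If instead the order of arrival is known, then the two Jacobi curves are reparametrizations of each other for every~$z$, and the same conclusion is immediate.

Lemma~\ref{lma:dense} now gives $V_1=V_2$ on $G\times[0,\infty)$.
By lemma~\ref{lma:germs} each geodesic leaving~$p$ to the positive side of~$\Gamma$ lifts to~$\mathcal N$, starting from the germ of~$\psi$ at~$p$.
Varying~$\Gamma$, we obtain this for all geodesics from~$p$.
Lemma~\ref{lma:cover} provides~$N$, and we let~$\iota(x)$ be the germ of~$\psi$ at~$x$.
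\end{proof}

\section{Singularities of a picture}
\label{sec:picture}

The image of the Jacobi curve can be read from the wave front set of a picture.
We write $V^\perp\subset T_z^*G$ for the annihilator of~$V$.
If~$V$ is Lagrangian, then the isomorphism $u\mapsto\omega(\,\cdot\,,u)$ takes~$V$ onto~$V^\perp$.

\begin{lemma}
\label{lma:WF}
Let $z\in G$ with $\ell(z)<\infty$.
\begin{enumerate}
\item The fiber $\WF_z(P)$ is contained in the union of the spaces $V(z,t)^\perp$ over $0\leq t\leq\ell(z)$.
\item Let~$q$ be rough and $0<t<\ell(z)$. If $V(z,s)\neq V(z,t)$ for all $s\neq t$, then $V(z,t)^\perp\setminus0\subset\WF_z(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend~$M$, $F$ and~$w$ smoothly a little beyond the boundary, and extend~$q$ by zero.
Near~$z$ the function~$P$ is the integral in~$t$ of $w\,e^*q$, whose support is bounded in~$t$.
We use the rules for wave front sets under pullback and integration~\cite[Section~8.2]{Hor}.
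If $(z,\zeta)\in\WF(P)$, then for some~$t$ the covector $(\zeta,0)$ at $(z,t)$ has the form~$e^*\eta$.
It therefore annihilates~$\V$, which means that $\zeta\in V(z,t)^\perp$.
This proves the first claim.

In the second claim, lemma~\ref{lma:twist} shows that only finitely many other spaces $V(z,s)$ meet $V(z,t)$ nontrivially.
Each does so in a proper subspace.
As wave front sets are closed, it suffices to consider $\zeta\in V(z,t)^\perp$ that lies in no other $V(z,s)^\perp$.
Let~$\chi$ be a cutoff with small support that equals one near $(z,t)$, and put
\begin{equation}
Tq(z')=\int\chi(z',t')w(z',t')q(e(z',t'))\dd t'.
\end{equation}
The argument above shows that $(z,\zeta)\notin\WF(P-Tq)$.

The operator~$T$ is a generalized Radon transform.
Its canonical relation is parametrized by the triples $(z',t',\zeta')$ with $\zeta'\in V(z',t')^\perp\setminus0$.
The projection $(z',t',\zeta')\mapsto(z',\zeta')$ is injective because short geodesics have no conjugate points.
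It is also an immersion.
Otherwise we would have $\zeta'(\dot u)=0$ for every section~$u$ of~$V$, and choosing~$u$ with $\zeta'=\omega(\,\cdot\,,u)$ would contradict lemma~\ref{lma:twist}.

Thus the Bolker condition holds, and the clean intersection calculus gives the following~\cite{Gui}, \cite[Theorem~25.2.3]{Hor}.
If~$Q$ is a pseudodifferential operator on~$G$, then~$T^*QT$ is a pseudodifferential operator on~$M$.
Its principal symbol at $(x,\eta)$ is the integral of~$|\chi w|^2$ times the symbol of~$Q$ against a positive density on the fiber of the canonical relation over $(x,\eta)$.

Suppose $(z,\zeta)\notin\WF(Tq)$.
Choose~$Q$ elliptic at $(z,\zeta)$, with nonnegative principal symbol, so that~$QTq$ is smooth.
Then~$T^*QTq$ is smooth, and~$T^*QT$ is elliptic at the covector~$\eta$ at $e(z,t)$ with $e^*\eta=(\zeta,0)$.
This contradicts the roughness of~$q$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:picture}]
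Call $z\in G_i$ good if $\ell_i(z)<\infty$ and its geodesic is not degenerate.
The good points are residual in~$G_i$.
For such a point the Jacobi curve has only finitely many self-intersections, by the observation in the proof of lemma~\ref{lma:curves}.
So the second part of lemma~\ref{lma:WF} applies to all but finitely many~$t$.
In particular~$P_i$ is singular at a dense set of points of~$G_i$, whereas it vanishes outside~$G_i$.
It follows that $G_1=G_2$.

Let~$z$ be good for both manifolds.
Since $\WF_z(P_1)=\WF_z(P_2)$, lemma~\ref{lma:WF} gives
\begin{equation}
V_1(z,t)\subset\bigcup_{0\leq s\leq\ell_2(z)}V_2(z,s)
\end{equation}
for all but finitely many~$t$.
The space $V_1(z,t)$ is Lagrangian, so by lemma~\ref{lma:twist} only finitely many spaces on the right meet it nontrivially.
A real vector space is not a finite union of proper subspaces.
Hence $V_1(z,t)=V_2(z,s)$ for some~$s$.
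The same holds with the manifolds interchanged, and lemma~\ref{lma:curves} gives $L_1(z)=L_2(z)$ and $c_1(z,\cdot)=c_2(z,\cdot)$.

By lemma~\ref{lma:dense} we have $V_1=V_2$ up to the smaller exit time.
For good~$z$ the total lengths agree, so $\ell_1(z)=\ell_2(z)$.
By continuity $Z_1=Z_2$ and $V_1=V_2$.

Let~$\hat e$ be as in lemma~\ref{lma:germs}.
The fibers of~$G$ are connected and those of~$\pi_1$ are discrete.
Thus $\hat e(z,0)$ depends only on the base point $p\in\Gamma$ of~$z$, and we call it~$\iota(p)$.
By strict convexity every nonconstant geodesic from~$p$ is one of the~$\gamma_z$, and~$\hat e$ lifts it.
Lemma~\ref{lma:cover} completes the proof.
\end{proof}

\section{Elastic bodies}
\label{sec:elastic}

\subsection{From noise to a picture}

Let~$U$ be as in theorem~\ref{thm:elastic}, and let~$\Gamma$ be the part of~$\partial\Omega$ inside the small ball.

\begin{lemma}
\label{lma:noise}
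The exterior medium and the values of~$K$ on $C_c^\infty(U;\R^3)$ determine almost everywhere the picture of~$q$ on~$\Gamma$ with the weight~$e^{-2\kappa t}$.
\end{lemma}

\begin{proof}
We may use complex test functions, since $K(f)=K(\operatorname{Re}f)+K(\operatorname{Im}f)$.
Let $\ell(z)<\infty$ and extend~$\gamma_z$ to a geodesic of~$\R^3$.
For small $d>0$ let $(y,\xi)$ be its unit covector at time~$-d$, so that $y\in U$.
Let~$f_h$ be the function $e^{ix\cdot\xi/h-|x-y|^2/2h}$ multiplied by a cutoff in~$U$ and by the \textit{qP} polarization of~$\xi$, normalized in $L^2(\rho\dd x)$.
Then $(h^2\A-1)f_h\to0$ as $h\to0$.

Choose a real function $g\in C_c^\infty(0,\infty)$ that equals the square root near~$1$.
By the spectral theorem, $u_h(t)=e^{-itg(h^2\A)/h}f_h$ differs from $e^{-it\sqrt{\A}}f_h$ by~$o(1)$ in~$L^2$.
The operator $g(h^2\A)$ is semiclassical pseudodifferential with principal symbol $g(C_a)$; see~\cite{Zw} for this calculus and for semiclassical measures.
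For a scalar symbol $b\in C_c^\infty(T^*\R^3)$ we therefore have
\begin{equation}
\label{eq:egorov}
\partial_t\langle\Op_h(b)u_h,u_h\rangle
=\langle\Op_h(\{g(C_a),b\})u_h,u_h\rangle+O(h).
\end{equation}
Along a subsequence the functions~$u_h(t)$ have matrix-valued semiclassical measures~$\mu_t$ for all~$t$, and $(C_a-I)\mu_t=0$.

Near the set $\{H=1\}$ the other eigenvalues of~$C_a$ are less than one.
There $\mu_t=\Pi\nu_t$, where~$\Pi$ is the projection onto the \textit{qP} polarization and~$\nu_t$ is a scalar measure on $\{H=1\}$.
On this set $\operatorname{tr}(\Pi\{g(C_a),b\})=\{H,b\}$.
By~\eqref{eq:egorov} the measure~$\nu_t$ is transported by the geodesic flow, so it is the unit mass at the covector of~$\gamma_z$ at time $t-d$.
This accounts for all the mass of~$u_h(t)$.

For $t>0$ the measures~$\nu_t$ and~$\nu_{-t}$ are mutually singular.
Hence
\begin{equation}
|\cos(t\sqrt{\A})f_h|^2\rho\dd x
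\rightharpoonup
\tfrac14\bigl(\delta_{\gamma_z(t-d)}+\delta_{\gamma_z(-t-d)}\bigr).
\end{equation}
By convexity~$\gamma_z$ is in~$\bar\Omega$ only during $[0,\ell(z)]$, and~$q$ is continuous off~$\partial\Omega$.
Dominated convergence in~\eqref{eq:K} gives
\begin{equation}
\lim_{h\to0}K(f_h)=\tfrac14e^{-2\kappa d}\int_0^{\ell(z)}e^{-2\kappa t}q(\gamma_z(t))\dd t.
\end{equation}
It remains to let $d\to0$.
\end{proof}

\subsection{From the metric to the stiffness tensor}

An isometry identifies the slowness surfaces only up to unknown linear maps.
The next lemma removes this freedom.
We write~$H_a$ for the \textit{qP} Hamiltonian of a constant tensor~$a$.

\begin{lemma}
\label{lma:algebra}
There is a proper algebraic set~$\mathcal Z$ of stiffness tensors with the following property.
Let $a\notin\mathcal Z$ and~$a'$ be positive definite, and suppose $H_{a'}(Lp)=H_a(p)$ for some $L\in GL(3,\R)$ and all $p\in\R^3$.
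Then~$L$ is conformal.
If $L=I$, then $a'=a$.
\end{lemma}

\begin{proof}
We work over~$\C$ and impose three generic conditions on~$a$.

{\bfseries Step 1: The generic conditions.}
The biquadratic form $E_a(u,p)=u^TC_a(p)u$ is symmetric in~$u$ and~$p$.
We regard it as a symmetric bilinear form on $\Sym^2\C^3$.
If $E_a=0$, then~$a_{ijkl}$ is skew in $j,l$ and symmetric in $i,j$, so $a=0$.
By dimension count $a\mapsto E_a$ is an isomorphism onto the space of all such forms.
Our first condition is that~$E_a$ be nondegenerate.
Then the matrices~$C_a(p)$ span all symmetric matrices.

The second condition is that $E_a(Tu,p)$, with $T\in GL(3,\C)$, be symmetric in~$u$ and~$p$ only when~$T$ is scalar.
Such symmetry means that $\Sym^2T$ is self-adjoint for~$E_a$.
Let $d_1\geq d_2\geq\cdots$ be the degrees of the invariant factors of $\Sym^2T$; their sum is~$6$.
The symmetric forms for which this operator is self-adjoint are dual to the symmetric square of the corresponding $\C[x]$-module.
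They therefore form a space of dimension $\sum_kkd_k$.
If $d_1\geq3$, this dimension is at most~$12$, and~$T$ depends on~$8$ parameters up to scale.
If $d_1\leq2$ and~$T$ is not scalar, then~$T$ is diagonalizable and is a multiple of a reflection.
In that case the dimension is~$13$, and~$T$ depends on~$4$ parameters.
Both totals are less than~$21$, so the condition holds off a proper algebraic set.

For the third condition put $Q(p_0,p)=C_a(p)-p_0^2I$.
For $p\neq0$ the map $a\mapsto C_a(p)$ is onto the symmetric matrices, and for $p=0\neq p_0$ the matrix~$Q$ is invertible.
By the algebraic form of Sard's theorem, for generic~$a$ the map~$Q$ on $\C^4\setminus0$ is transversal to the matrices of each rank.
We require this.
Then~$Q$ never vanishes.
The sextic $S=\{\det Q=0\}\subset\mathbb P^3$ is smooth except for ordinary nodes at the points where~$Q$ has rank one.
In particular~$S$ is irreducible and normal.
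The matrices of rank one form the Veronese surface, of degree~$4$ in~$\mathbb P^5$, so there are $4\cdot2^3=32$ nodes.

{\bfseries Step 2: The determinantal representation is unique.}
Put $Q'(p_0,p)=C_{a'}(Lp)-p_0^2I$.
Its determinant vanishes on the real surface $\{p_0=1,H_a=1\}$, which is Zariski dense in~$S$.
Hence $\det Q'=\det Q$.

The matrix~$Q'$ has rank two at the smooth points of~$S$.
It never vanishes, as~$S$ has no triple point.
Near a point where it has rank one, taking a Schur complement writes $\det Q'$ as a unit times $x_1x_3-x_2^2$, where the~$x_j$ vanish at the point.
The point is an ordinary node, so the~$x_j$ are local coordinates.
Thus~$Q'$ too is transversal to the Veronese surface.
It has rank one at~$32$ points, and hence at every node.

Let~$\mathcal F$ and~$\mathcal F'$ be the cokernels of $Q,Q'\colon\mathcal O(-2)^3\to\mathcal O^3$ on~$\mathbb P^3$.
They are Cohen--Macaulay sheaves of rank one on~$S$, hence reflexive.
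On the smooth part of~$S$ the adjugate matrices identify the square of each with~$\mathcal O(4)$.
Neither is locally free at any node, and the local class group of a node has order two.
Their difference in the divisor class group is therefore a line bundle whose square is trivial.
By the Lefschetz theorem a surface in~$\mathbb P^3$ is simply connected, so this line bundle is trivial.

An isomorphism $\mathcal F\to\mathcal F'$ acts on the global sections by a matrix $B\in GL(3,\C)$.
It satisfies $BQ=Q'B'$ with a constant matrix~$B'$.
The coefficient of~$p_0^2$ gives $B'=B$, and so
\begin{equation}
\label{eq:conj}
C_{a'}(Lp)=BC_a(p)B^{-1}.
\end{equation}

{\bfseries Step 3: Conclusion.}
The left side of~\eqref{eq:conj} is symmetric, so~$B^TB$ commutes with every~$C_a(p)$.
By the first condition it is scalar, and we scale~$B$ so that $B^TB=I$.
Then $E_a(B^TLu,p)=E_{a'}(Lu,Lp)$ is symmetric in~$u$ and~$p$.
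By the second condition~$B^TL$ is scalar, and hence so is~$L^TL$.
If $L=I$, then~$B$ is scalar and~\eqref{eq:conj} gives $a'=a$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:elastic}]
In case~(a), theorem~\ref{thm:main} gives an isometry~$\psi$ of~$\R^3$ from~$F_1$ to~$F_2$ that is the identity on~$U$.
It is then the identity on the connected set $\R^3\setminus\bar\Omega$, where the metrics agree.
In case~(b) we apply lemma~\ref{lma:noise} and theorem~\ref{thm:picture}.
Either way we obtain an isometry $\psi\colon(\bar\Omega,F_1)\to(\bar\Omega,F_2)$ that fixes~$\Gamma$ pointwise.

Suppose $a_1(x)\notin\mathcal Z$ on a dense set.
Lemma~\ref{lma:algebra} with $L=(\der\psi)^{-T}$ shows that~$\psi$ is conformal on this set, and hence on~$\Omega$.
By Liouville's theorem it is a M\"obius transformation.
It fixes a piece of a surface pointwise and preserves its sides, so it is the identity.
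The last claim of lemma~\ref{lma:algebra} now gives $a_1=a_2$ on a dense subset of~$\Omega$, and so everywhere.
\end{proof}

\section{Genericity of the assumptions}
\label{sec:generic}

\begin{proposition}
\label{prop:generic}
Let $(M,F)$ be compact and admissible with $n\geq3$.
\begin{enumerate}
\item For every finite $k\geq0$ the rough functions are residual in $C^k(M)$.
\item Among the functions $f\in C^\infty(M)$ for which~$e^fF$ is admissible, those for which it has no perfect lens are residual.
\end{enumerate}
\end{proposition}

\begin{proof}
Take countably many pseudodifferential operators~$Q$ of order zero, compactly supported in the interior and each elliptic somewhere, so that every open cone contains the microsupport of one of them.
A function that is not rough lies in one of the closed sets $\{q;\|Qq\|_{H^{k+1}}\leq j\}$.
These sets have empty interior, as one sees by adding a cutoff of $\lambda^{-k-1/2}\cos(\lambda x\cdot\xi)$ with~$\lambda$ large.
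This proves the first claim.

For the second, say that a nonzero interior vector is $k$-regular if the Jacobi curve of its geodesic is injective for $|t|\leq k$, as far as it is defined.
This condition is open jointly in the vector and in~$f$.
We show that any open set of vectors contains a $k$-regular one after an arbitrarily small change of~$f$.
Using a countable base, it then follows that for a residual set of functions~$f$ the $k$-regular vectors are open and dense for every~$k$.
This implies the claim.

Multiply the metric by~$e^\phi$, where~$\phi$ and~$\der\phi$ vanish along a geodesic~$\gamma$.
Then~$\gamma$ remains a geodesic, and by the second variation formula its curvature operator~$R$ changes by $-\operatorname{Hess}\phi$.
In this way we can realize any symmetric change~$\delta R$ supported away from the endpoints and self-intersections of~$\gamma$.

If the chosen geodesic is closed, first take $\delta R=\eps\chi\id$ with a cutoff $\chi\geq0$.
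The eigenvalues of the periodic index forms of its iterates are strictly monotone in~$\eps$.
For small $\eps\neq0$ the iterates of length at most $2k+1$ therefore have no periodic normal Jacobi fields, and nearby geodesics do not close up in time~$2k$.
So we may assume that $\gamma|_{[-k,k]}$ has finitely many self-intersections.

Suppose $V_\gamma(t)=V_\gamma(s)$ with $t<s$.
In a parallel orthonormal frame let~$J$ be the matrix Jacobi field with $J(t)=0$ and $J'(t)=I$.
Nearby self-intersections of the Jacobi curve are the zeros of the symmetric matrix $J'(s)^TJ(s)$.
The variation of this matrix under~$\delta R$ is
\begin{equation}
\int_t^sJ(\tau)^T\,\delta R(\tau)\,J(\tau)\dd\tau.
\end{equation}
Since~$J(\tau)$ is invertible for~$\tau$ slightly above~$t$, this can be any symmetric matrix.
By compactness a finite-dimensional family of perturbations achieves this at all self-intersections at once.
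We have $m(m+1)/2\geq3$ equations for the two unknowns~$t$ and~$s$.
By Sard's theorem they have no solution for almost every small perturbation in the family.
\end{proof}

The perturbations in the second part are supported in the interior.
For an elastic medium they amount to changes of the density inside~$\Omega$.

\end{document}
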